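# The exceptional surgeries on the minimally twisted five-chain link, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martelli, Petronio and Roukema classified the non-hyperbolic Dehn surgeries on the minimally twisted five-chain link by a verified computer search. We give a proof that can be checked by hand. One Euler characteristic count gives a family of inequalities for surfaces in the link exterior. Averaging these inequalities reduces the classification to elementary linear algebra.

## 1. Introduction

Let $M_5$ be the exterior of the minimally twisted five-chain link $L_5$, with cusps numbered cyclically. Of the two mirror images, we take the one that can be oriented so that consecutive components have linking number $-1$. A filling is a tuple of slopes in meridian–longitude coordinates. Entries may be empty, and trailing empty entries are omitted. A filling is *exceptional* if the result has no complete finite-volume hyperbolic metric.

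Call two fillings *equivalent*, written $\sim$, if they are related by a composition of the maps

$$
\begin{aligned}
(\alpha_1,\dots,\alpha_5)&\mapsto(\alpha_5,\alpha_1,\alpha_2,\alpha_3,\alpha_4),&&(1)\\
(\alpha_1,\dots,\alpha_5)&\mapsto(\alpha_5,\alpha_4,\alpha_3,\alpha_2,\alpha_1),&&(2)\\
(\alpha_1,\dots,\alpha_5)&\mapsto\left(\tfrac1{\alpha_2},\tfrac1{\alpha_1},1-\alpha_3,\tfrac{\alpha_4}{\alpha_4-1},1-\alpha_5\right),&&(3)\\
(-1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)&\mapsto(-1,\alpha_3-1,\alpha_4,\alpha_5+1,\alpha_2),&&(4)\\
(-1,-2,-2,-2,\alpha)&\mapsto(-1,-2,-2,-2,-\alpha-6).&&(5)
\end{aligned}
$$

Call a filling *listed* if it is equivalent to one that contains $\infty$ or $(-1,-2,-2,-1)$, or to one of

$$
\begin{gathered}
(-2,-\tfrac12,3,3,-\tfrac12),\qquad(-1,-2,-2,-3,-5),\qquad(-1,-2,-3,-2,-4),\\
(-1,-3,-2,-2,-3),\qquad(-2,-2,-2,-2,-2).
\end{gathered}
$$

**Theorem** (Martelli–Petronio–Roukema [MPR]). *A filling of $M_5$ is exceptional if and only if it is listed. No two of the seven fillings above are equivalent.*

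### Previous proofs

The proof in [MPR] applies the 6-theorem of Agol and Lackenby [A, L] recursively by computer. Hyperbolic structures and cusp shapes are certified by interval arithmetic. A second program treats the manifolds on which the first is inconclusive. Non-hyperbolicity is established using recognition software and Martelli and Petronio's classification for the three-chain link [MP], which itself uses SnapPea. The later classifications [M, D] follow the same method. I know of no earlier proof that avoids a computer.

### What is new

We prove the full theorem with no computer search, no numerical approximation and no solution of gluing equations. We use no result of [MP] or [MPR]. The new ingredients are the inequalities of Proposition 3 and the use of their convex combinations to prove hyperbolicity.

Several ideas are borrowed.

- Counting punctures, as in Lemma 1, comes from [A, L].
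- Proposition 3 is a weight test in the style of Gersten [G], with a reduction step familiar from systolic complexes [JS].
- Its statement was suggested by bounds on degeneracy slopes of essential laminations [GO, I], although no laminations are used.
- The descent through shorter chains and the identities between fillings come from [MP, MPR]. We rederive the identities we need.

### Results used

Besides textbook 3-manifold topology, we use four facts.

**(G) Geometrization** [AFW, Chapter 1]. Let $N$ be a compact orientable 3-manifold with empty or toral boundary, $\pi_2N=0$ and $\pi_1N$ infinite. Then $N$ is irreducible. If every $\mathbb Z^2$ in $\pi_1N$ is peripheral, then $N$ is hyperbolic, a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. If $N$ is closed and has no embedded incompressible torus, it is hyperbolic or Seifert fibred.

**(P) The triangulation** [DT, §2]. The interior of $M_5$ is a double cover of the boundary of the 4-simplex minus its vertices, branched over the ten edges. It is hyperbolic, and is made of ten regular ideal tetrahedra.

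**(C) Chain links** [T, NR]. Blowing down a component with coefficient $-1$ shortens a chain and adds $1$ to the coefficients of its two neighbours. Starting from $L_5$, this gives chains $L_4,L_3,L_2$ with hyperbolic exteriors $M_4,M_3,M_2$. The components of $L_n$ bound discs that meet only in $n$ cyclically arranged clasps. A symmetry of $L_n$ permutes the components cyclically and preserves coefficients. The link $L_2$ is the Whitehead link. Blowing down a $(-1)$-framed component of $L_2$ gives the figure-eight knot, with unchanged coefficient.

**(W) Boundary slopes of the Whitehead link** (Floyd–Hatcher [FH] and Lash; see [HS, §5] with $k=1$). Suppose an orientable, incompressible, boundary-incompressible surface in $M_2$ has non-meridional boundary on both cusps. Up to order and a simultaneous change of sign, its pair of slopes is one of

$$(0,0),\qquad (2/t,\,2t)\ \ (t\ge1),\qquad(2/t,\,2+2t)\ \ (t\ge1),\qquad(3-s,\,3+s)\ \ (|s|\le1).$$

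Such a surface is automatically meridionally incompressible, as [FH] requires. In particular, *if one slope has absolute value at least $5$, the other has absolute value at most $4/3$.* We use (W) only to exclude embedded tori from four specific manifolds.

## 2. Lengths

Let $M$ be a compact orientable 3-manifold with boundary tori $T_i$. Let $S$ be a compact connected orientable surface with nonempty boundary. A map $(S,\partial S)\to(M,\partial M)$ is *reduced* if

- no boundary curve is null-homotopic in $\partial M$, and
- no embedded arc joining different components of $\partial S$ maps to a path homotopic, rel endpoints, into $\partial M$.

A *length* on $M$ is a family $\ell$ of seminorms on the spaces $H_1(T_i;\mathbb R)$ such that every reduced map satisfies

$$\sum_{c\subset\partial S}\ell(c)\le-2\chi(S).$$

**A convex combination of lengths is a length.** Homeomorphisms also carry lengths to lengths. The *values* of $\ell$ on a filling $\alpha$ are the numbers $\ell(\alpha_i)$, with empty entries ignored.

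**Lemma 1.** *Let $\ell$ be a length on a hyperbolic manifold $M$, with all values on $\alpha$ at least $2$. Put $N=M(\alpha)$.*

*(a) The restriction of $\ell$ to the unfilled cusps is a length on $N$.*

*(b) If all values exceed $2$, then $N$ is hyperbolic.*

*(c) If $N$ is closed and $\ell$ is a norm on some cusp, then $N$ is irreducible, and it is hyperbolic unless it contains an embedded incompressible torus.*

*Proof.* We may assume that some cusp is filled. Let $V$ be the union of the filling solid tori, and put $A=V\cup\partial N$. Consider a map $(S,\partial S)\to(N,A)$ that satisfies the two conditions above with $A$ in place of $\partial M$. Here we also allow $S$ to be closed.

By transversality to the cores, we can homotope this map of pairs so that $k$ disjoint interior discs map into $V$ and their complement $S_0$ maps into $(M,\partial M)$. Choose $k$ minimal.

We claim that $S_0$ is closed or reduced. A disc whose boundary is trivial in $\partial M$ can be pushed into $\partial M$, because $\pi_2V=0$. Suppose an embedded arc from one of the discs to another boundary curve of $S_0$ is homotopic into $\partial M$. Push a band around that arc into $\partial M$. The band either merges two discs or lets us absorb a disc into a collar of $\partial S$. Each of these operations lowers $k$, which proves the claim.

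Each disc $D$ is therefore bounded by a nonzero multiple of a filling slope. Since $\chi(S_0)=\chi(S)-k$, either $S_0$ is closed or

$$\sum_{c\subset\partial S}\ell(c)+\sum_D\big(\ell(\partial D)-2\big)\le-2\chi(S).\tag{$*$}$$

All terms on the left are nonnegative. This proves (a).

Taking $S$ to be a sphere shows that every sphere can be homotoped into $M$, so $\pi_2N=0$. Taking $S$ to be a disc shows that each component of $A$ is $\pi_1$-injective. Thus the cores have infinite order, and $N$ is irreducible, aspherical and not a solid torus.

(b) If $\chi(S)=0$, then $(*)$ forces $k=0$. So every $\mathbb Z^2$ in $\pi_1N$ comes from a cusp of $M$. That cusp is unfilled, since filled cusps have cyclic image. Also, $N$ has no reduced annulus, because $M$ has none. This excludes the two $I$-bundles, and (G) applies.

(c) Let $g\in\pi_1N$ be the core at a cusp where $\ell$ is a norm. If some $h\notin\langle g\rangle$ commutes with $g^m$, where $m\ne0$, we obtain an annulus with both ends $g^m$ and spanning arc $h$. Then $(*)$ has positive left side and zero right side, a contradiction. So the centralizer of $g^m$ is $\langle g\rangle$.

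If $N$ were Seifert fibred, the fibre would generate an infinite cyclic normal subgroup. It would commute with $g^2$, so it would be a power of $g$. Its centralizer $\langle g\rangle$ would then have index at most $2$, which is impossible for a closed aspherical 3-manifold. Now apply (G). ∎

We use the lemma in two further ways.

- If $\ell$ has all values at least $2$, and $\ell'$ exceeds $2$ wherever $\ell$ equals $2$, then (b) applies to $(1-\varepsilon)\ell+\varepsilon\ell'$. We call this *adding a little* $\ell'$.
- If a partial filling is already known to be hyperbolic, then by (a), values equal to $2$ are allowed on its slopes.

**Lemma 2.** *Let $\ell^1,\dots,\ell^m$ be lengths on a hyperbolic manifold $M$ whose mean has all values on $\alpha$ at least $2$. Call a cusp* tight *if its mean value is $2$, and put $v_i=(\ell^k(\alpha_i)-2)_k\in\mathbb R^m$. Then $M(\alpha)$ is hyperbolic unless $\sum n_iv_i=0$, where the sum is over tight cusps and the $n_i\ge0$ are not all zero.*

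*Proof.* If there is no such relation, then $0$ is outside the convex hull of the tight $v_i$. So some $u\in\mathbb R^m$ has $u\cdot v_i>0$ for all tight $i$. Combine the $\ell^k$ with weights proportional to $1+\varepsilon u_k$, and apply Lemma 1(b). ∎

## 3. Lengths on $M_5$

Write $\Delta$ for the absolute value of the intersection number on a torus.

By (P), each cusp torus is the double cover of the boundary of a tetrahedron, branched at its vertices. It is therefore $\mathbb R^2/2\Lambda$, triangulated by the equilateral lattice $\Lambda$. We call the three edge directions the *short slopes*.

A triangle $iab$ of the 4-simplex has a corner at $i$, which lifts to edges of the cusp torus. If $\{i,a,b,c,d\}=\{1,\dots,5\}$, the corners of $iab$ and $icd$ lift to parallel edges. So the short slopes on cusp $i$ correspond to the pairings $ab|cd$ of the other four cusps. Regard this slope as an edge joining $iab$ to $icd$. The ten triangles and fifteen short slopes then form the Petersen graph.

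**Proposition 3.** *Choose a short slope $d_i$ on each cusp, except that on at most one cusp we may put $d_i=*$. Suppose that every triangle of the 4-simplex is an endpoint of a chosen slope or contains the starred cusp. Then $\ell=(\Delta(\cdot,d_i))_i$ is a length, where $\Delta(\cdot,*)=0$.*

We denote this length by $(d_1,\dots,d_5)$.

*Proof.* **Weights.** Give an edge of the $i$th cusp triangulation weight $0$ if $d_i=*$ or the edge is parallel to $d_i$. Give it weight $\frac12$ otherwise. Then:

1. The three corners of each face have total weight at most $1$.
2. A closed edge path $\gamma$ in a cusp torus has weight at least $\ell(\gamma)$, because its lift crosses at least $2\Delta(\gamma,d_i)$ of the lattice strips parallel to $d_i$.
3. On an unstarred cusp, a null-homotopic edge path of weight less than $2$ lifts into a single closed strip. Indeed, it has either zero or two edges not parallel to $d_i$.

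**Regions.** Let $X$ be the spine dual to the ideal triangulation. Its complement consists of collars of the five cusps. Make a reduced map $f:S\to M_5$ transverse to $X$. Then $f^{-1}(X)$ consists of circles and a trivalent graph, say with $v$ vertices.

This preimage cuts $S$ into *regions*, each mapping into one collar. Adjacent regions map to different collars. Each boundary curve of a region, other than a component of $\partial S$, traces an edge path in the cusp triangulation, with one edge for each corner. Let $w(R)$ be the total weight of these paths for the region $R$.

The three corners at a vertex of the graph correspond to the three corners of a face. By property 1,

$$-2\chi(S)=v-2\sum_R\chi(R)\ \ge\ \sum_R\big(w(R)-2\chi(R)\big).\tag{$**$}$$

Homotope $f$ rel boundary to minimize first the number of regions at the starred cusp, and then the total number of regions.

**Every disc region $R$ has $w(R)\ge2$.** Since $f$ is reduced, $R$ contains no component of $\partial S$. Enlarge its collar slightly across $X$, and enlarge $R$ correspondingly to a disc $R^+$. The inner boundary of the enlarged collar is a torus $T^+$. The spine cuts $T^+$ into hexagons dual to the cusp triangulation, and each hexagon lies in the collar of some *other* cusp.

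The curve $f(\partial R^+)$ is null-homotopic in $T^+$. Since the collar is aspherical, we may replace $f|_{R^+}$ by any null-homotopy in $T^+$. If the cusp is starred, this lowers the number of starred regions, a contradiction.

Suppose the cusp is unstarred and $w(R)<2$. By property 3, the lifted curve visits only hexagons dual to the vertices of one strip. Number these hexagons by integers so that two are adjacent exactly when their numbers differ by $1$ or $2$.

Consider a visit to the highest-numbered hexagon met, say $n$. The preceding and following hexagons belong to $\{n-1,n-2\}$, so they are equal or adjacent. We can thus remove this visit, by pushing the curve across one side or one vertex of the hexagon, without creating a new visit. Repeat until the curve lies in one hexagon, and contract it there.

In this null-homotopy, every component of the preimage of a hexagon meets $\partial R^+$. So $R$ disappears, other regions are only extended or merged, and no region is created. This again contradicts minimality.

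**Conclusion.** A region disjoint from $\partial S$ now contributes at least $0$ to $(**)$. Since $f$ is reduced, any other region $R$ contains exactly one component $c$ of $\partial S$ and has $\chi(R)\le0$. Its remaining boundary curves sum to $-c$ in the homology of the cusp. By property 2 it contributes at least $\ell(c)$. ∎

### Coordinates

We use the following standard facts about the Petersen graph. It has no 3-cycles and has six perfect matchings. Each edge lies in two matchings, and any two matchings share exactly one edge.

In our model, a cyclic order of the cusps gives a matching: at each cusp, pair its two neighbours. All six matchings arise this way. So each has one slope on every cusp, and $S_5$ permutes them transitively.

Two disjoint edges on different cusps lie in a common matching. Indeed, the two matchings through an edge contain eight further edges, and only $12-4=8$ edges on other cusps are disjoint from it.

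By Proposition 3, each matching is a length. The mean of these six lengths is $\delta/3$, where $\delta(\alpha)$ is the sum of the intersection numbers of $\alpha$ with the three short slopes. We have $\delta=2$ on short slopes and $\delta\ge4$ on all other slopes.

The disc spanning the $i$th component of $L_5$ gives a pair of pants $D_i\subset M_5$, with slope $0$ on cusp $i$ and slope $\infty$ on cusps $i\pm1$. It is reduced and has $-2\chi=2$. So its three slopes are short, and all six matching inequalities are equalities. Each matching therefore contains exactly one of the three slopes. Hence the slopes are pairwise adjacent, and they share a vertex, which must be the triangle $\{i-1,i,i+1\}$. On cusp $i$ we conclude that

$$0=\{i-1,i+1\}\,|\,\{i-2,i+2\},\qquad\infty=\{i+1,i+2\}\,|\,\{i-1,i-2\}.$$

The classes $[D_i]$ form a basis of $H_2(M_5,\partial M_5)$. The boundary of $\sum z_j[D_j]$ on cusp $i$ is

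$$(z_{i-1}+z_{i+1})\mu+z_i\lambda.\tag{6}$$

The preimage $E$ of the triangle $134$ is a pair of pants missing cusps $2$ and $5$. By (6), with a suitable orientation,

$$[E]=[D_1]-[D_3]-[D_4].$$

Its slope on cusp $3$, namely $14|25$, is therefore $1$. By cyclic symmetry, the third short slope is $1$ on every cusp.

The six matchings are thus $(0,0,0,0,0)$ and the five rotations of $(1,0,1,\infty,\infty)$. The tuple $(1,0,0,1,*)$ is also a length, because its four slopes have the triangles $124$, $123$, $234$ and $134$, respectively, as endpoints.

### The five maps

Every permutation of the vertices of the 4-simplex lifts to $M_5$. Its action on slopes is determined by its action on short slopes. Rotation and reflection give (1) and (2). The transposition $(12)$ swaps cusps $1$ and $2$ while exchanging $0$ and $\infty$. It exchanges $0$ and $1$ on cusps $3$ and $5$, and exchanges $1$ and $\infty$ on cusp $4$. This is (3). So (1)–(3) generate the action of $S_5$.

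By (C), fillings of $M_4$ and $M_3$ can be written as

$$[\beta_1,\beta_2,\beta_3,\beta_4]=(-1,\beta_1-1,\beta_2,\beta_3,\beta_4-1),$$

$$\langle\gamma_1,\gamma_2,\gamma_3\rangle=[-1,\gamma_1-1,\gamma_2,\gamma_3-1].$$

Moreover, $\langle-1,x,y\rangle$ gives $M_2(x+1,y+1)$. Map (4) is the rotation of $L_4$. The filling $(-1,-2,-2,-2,\alpha)$ is $(\alpha+3)$-surgery on the figure-eight knot, so (5) expresses the amphichirality of that knot. Thus all five maps are induced by homeomorphisms.

Sections 4–6 show that every filling is hyperbolic or listed.

## 4. Five cusps

We have $\delta(p/q)=|p|+|p-q|+|q|$. This equals $2$ on $\{\infty,0,1\}$ and $4$ on $\{-1,\frac12,2\}$. The stabilizer of a cusp in $S_5$ is transitive on each of these sets. A filling with a slope in the first set is listed. A filling with a slope in the second is equivalent to a filling of $M_4$, and is treated in Section 5.

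So assume that $\delta(\alpha_i)\ge6$ on every filled cusp, and apply Lemma 2 to the six matchings. The tight slopes, with their vectors $(\Delta(\alpha,0)-2,\ \Delta(\alpha,1)-2,\ \Delta(\alpha,\infty)-2)$, are:

| $-2$ | $2/3$ | $-1/2$ | $3/2$ | $3$ | $1/3$ |
|---|---|---|---|---|---|
| $(0,1,-1)$ | $(0,-1,1)$ | $(-1,1,0)$ | $(1,-1,0)$ | $(1,0,-1)$ | $(-1,0,1)$ |

Suppose $\alpha$ is exceptional, and take the coefficients $n_i$ from Lemma 2. Let the row $(A_i,B_i,C_i)$ be $n_i$ times the vector of $\alpha_i$, or zero if cusp $i$ is not tight. These rows define a nonzero function on the edges of the Petersen graph. Each row sums to zero and contains a zero. The function also sums to zero on every matching:

$$\sum_iA_i=0,\qquad A_j+B_{j-1}+B_{j+1}+C_{j-2}+C_{j+2}=0\quad(j\in\mathbb Z/5).\tag{7}$$

Choose on each cusp an edge where the function vanishes.

**Case 1: the chosen edges are disjoint.** They form a matching, so by symmetry we may assume that all $A_i=0$. Then (7) becomes

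$$B_{j-1}+B_{j+1}-B_{j-2}-B_{j+2}=0.$$

This circulant matrix has eigenvalue $0$ on the constants and eigenvalues $\pm\sqrt5$ on their orthogonal complement. So $B$ is constant, and the slopes are all $-2$ or all $\frac23$. The permutation $i\mapsto2i$ exchanges these two fillings, so $\alpha$ is listed.

**Case 2: two chosen edges meet.** By symmetry we may assume that they meet at the triangle $512$ and that $C_2=C_5=0$. The solutions of (7) with zero row sums are then as follows, where $r+s+t=0$.

| $i$ | $A_i$ | $B_i$ | $C_i$ |
|---|---|---|---|
| 1 | $2x$ | $-x-s+t$ | $-x+s-t$ |
| 2 | $r-t$ | $t-r$ | $0$ |
| 3 | $-x-s$ | $2x-r$ | $-x-t$ |
| 4 | $-x+t$ | $2x+r$ | $-x+s$ |
| 5 | $s-r$ | $r-s$ | $0$ |

Substitution shows that these are solutions. To see that there are no others, subtract one of them to arrange $A_1=C_3=C_4=0$. The first equation of (7) and those for $j=1,2,5$ give $B_1=0$ and $A_2=A_3=-A_4=-A_5$. The equation for $j=3$ then gives $A_4=0$.

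Suppose $x\ne0$, and divide by $x$ so that $x=1$. The zero in row 1 gives $|s-t|=1$. The zero in row 4 then gives $s+t>0$, whereas the zero in row 3 gives $s+t<0$. Hence $x=0$.

The function now vanishes on all three edges at $512$. Permutations of $\{5,1,2\}$ preserve this condition and are transitive on the short slopes of cusp $4$. So we may assume $B_4=0$. Then $r=0$ and $t=-s\neq0$. According to the sign of $s$,

$$\alpha=(-2,-\tfrac12,3,3,-\tfrac12)\quad\text{or}\quad\alpha=(\tfrac23,\tfrac32,\tfrac13,\tfrac13,\tfrac32).$$

The transposition $(34)$ exchanges these, so $\alpha$ is listed.

## 5. Four cusps

Maps (1), (2) and (4) give all dihedral permutations of $[\beta_1,\dots,\beta_4]$. Put

$$\sigma\beta=\frac\beta{\beta-1},\qquad\tau\beta=2-\beta,\qquad\rho\beta=\sigma\tau\beta=\tau\sigma\beta=\frac{\beta-2}{\beta-1}.$$

Map (3), followed by rotations, gives

$$[\beta_1,\beta_2,\beta_3,\beta_4]\sim[\sigma\beta_1,\tau\beta_2,\sigma\beta_3,\tau\beta_4].\tag{8}$$

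Composing (8) with its conjugate by a rotation applies $\rho$ to all four entries. The following sets are orbits of the group generated by $\sigma$ and $\tau$:

$$\{\infty,1\},\qquad\{0,2\},\qquad\{-1,\tfrac12,\tfrac32,3\}.$$

A filling with a slope in either of the first two sets is listed, because we can arrange that $\alpha_3=\beta_2\in\{\infty,0\}$. A filling with a slope in the third is equivalent to a filling of $M_3$, and is treated in Section 6.

Assume none of these slopes occurs. Put $x_i=\Delta(\beta_i,1)$ and $y_i=\Delta(\beta_i,\infty)$. Then $x_i+y_i\ge4$, with equality exactly on the sets

$$U=\{-2,4\},\ \text{where }(x_i,y_i)=(3,1),\qquad U'=\{\tfrac23,\tfrac43\},\ \text{where }(x_i,y_i)=(1,3).$$

The map $\sigma$ exchanges $U$ and $U'$, and $\tau$ preserves each.

Since $\Delta(-1,1)=2$, Lemma 1(a) applies to $(1,0,1,\infty,\infty)$ and $(1,0,0,1,*)$. It gives the lengths

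$$[1,1,\infty,\infty]\quad\text{and}\quad[1,0,1,*]$$

on $M_4$, together with their rotations. For any $s,t\in[0,1]$, a convex combination of the four rotations of the first has values

$$\big(sx_1+(1-s)y_1,\ \ tx_2+(1-t)y_2,\ \ (1-s)x_3+sy_3,\ \ (1-t)x_4+ty_4\big).$$

Call a pair of opposite cusps *stuck* if its slopes both lie in $U$ or both lie in $U'$. If a pair is not stuck, a choice of its parameter near $\frac12$ makes its values exceed $2$. There are three cases.

- **Neither pair is stuck.** The filling is hyperbolic by Lemma 1(b).
- **Exactly one pair is stuck.** By rotation and (8), assume $\beta_1,\beta_3\in U$. Take $s=\frac12$, choose $t$ as above, and add a little $[1,0,1,*]$. The filling is hyperbolic.
- **Both pairs are stuck.** By (8), assume all four slopes lie in $U$. The filling $[-2,-2,-2,-2]=(-1,-3,-2,-2,-3)$ is listed, so we may assume $\beta_2=4$. The lengths $[1,0,1,*]$, $[1,\infty,\infty,1]$ and $[\infty,\infty,1,1]$ have values $(3,4,3,0)$, $(3,1,1,3)$ and $(1,1,3,3)$. Their mean is $(\frac73,2,\frac73,2)$. Adding a little $[*,1,0,1]$ proves hyperbolicity.

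## 6. Three cusps

### Equivalences

All permutations of $\langle\gamma_1,\gamma_2,\gamma_3\rangle$ are equivalences. Reversal comes from Section 5. For another transposition, note that

$$(-1,z,-1,x,y)=[z+1,-1,x,y+1]\sim\langle x+1,y+1,z+2\rangle,$$

and that a reflection of the five cusps exchanges $x$ and $y$.

Apply (8) to $\langle4,x,y\rangle$. Apply $\rho$ to the four-entry forms of $\langle\frac52,x,y\rangle$ and $\langle x,\frac32,y\rangle$. After rotating and permuting, we obtain the first three equivalences below. The fourth is (5).

$$
\begin{aligned}
\langle4,x,y\rangle&\sim\langle\tfrac32,\ 1+\sigma x,\ 3-y\rangle,&&(9)\\
\langle\tfrac52,x,y\rangle&\sim\langle\tfrac52,\ \tfrac{2x-3}{x-1},\ \tfrac{y-3}{y-2}\rangle,&&(10)\\
\langle\tfrac32,x,y\rangle&\sim\langle\tfrac32,\ 2-\tfrac1{x-2},\ 2-\tfrac1{y-2}\rangle,&&(11)\\
\langle-1,-2,y\rangle&\sim\langle-1,-2,-2-y\rangle.&&(12)
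\end{aligned}
$$

The following triples are listed.

- Those containing $\infty,0,1,2$ or $3$, by Section 5.
- $\langle-1,-1,y\rangle$, $\langle-1,-3,-3\rangle$ and $\langle-2,-2,-2\rangle$, by definition.
- $\langle4,\frac12,y\rangle$ and $\langle\frac52,\frac32,y\rangle$, because (9) and (10) produce an entry $0$.
- $\langle5,\frac12,5\rangle$, because $[-1,4,\frac12,4]\sim[\frac12,-2,-1,-2]\sim\langle-1,\frac12,-1\rangle$.

From now on, assume that the triple is not listed.

### Lengths

For $\gamma=p/q$, put

$$a=\Delta(\gamma,\infty)=|q|,\qquad b=\Delta(\gamma,2)=|p-2q|,\qquad c=\Delta(\gamma,1)=|p-q|.$$

By Lemma 1(a), the two lengths on $M_4$ give the lengths $\langle2,\infty,\infty\rangle$ and $\langle1,1,*\rangle$ on $M_3$. Permuting the cusps gives six lengths:

- $F_j$ is $b$ on cusp $j$ and $a$ on the other two cusps.
- $G_j$ is $0$ on cusp $j$ and $c$ on the other two cusps.

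Using $G_3$, and adding a little $F_1$ when $x=-1$, we obtain:

**(H)** *If $x=-1$ or $c(x)\ge3$, then $\langle x\rangle$ is hyperbolic, and so is $\langle x,y\rangle$ whenever $c(y)\ge3$.*

By (9), a triple containing $4$ is equivalent to one containing $\frac32$. So the following four cases are exhaustive.

### Case A: $\langle\frac52,x,y\rangle$

The manifold $\langle\frac52\rangle$ is hyperbolic by (H). Since $a(\frac52)=2$, it inherits the lengths $(b,a)$ and $(a,b)$ from $F_2$ and $F_3$. Its symmetry (10) permutes $\infty,1,2$ cyclically on each cusp, and carries $(b,a)$ to a third length $(c,c)$.

Since $x,y\notin\{\infty,0,1,\frac32,2,3\}$, both satisfy $a+b+c\ge6$. Equality means that $(a,b,c)$ is a permutation of $(1,2,3)$. If equality holds for $x$, first apply a power of (10) to arrange $a(x)=1$, so that $x\in\{-1,4\}$.

By Lemma 2, the filling is hyperbolic unless both cusps are tight and

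$$(b,a,c)(x)+(a,b,c)(y)=(4,4,4).$$

This would force $(x,y)=(-1,-1)$ or $(4,\frac12)$, and both are listed.

### Case B: $\langle\frac32,x,y\rangle$ with $x,y\notin\{\frac32,\frac52,4\}$

The manifold $\langle\frac32\rangle\cong\langle4\rangle$ is hyperbolic by (H). It also inherits the lengths $(b,a)$ and $(a,b)$. Both $x$ and $y$ satisfy $a+b\ge4$, with equality on $\{-1,5\}$ and on $\{\frac53,\frac73\}$. By Lemma 2, the filling is hyperbolic unless $x$ and $y$ lie in the same one of these two sets.

Move (11) exchanges the two sets. Since $x=y=-1$ is listed, we may assume $x\in\{-1,5\}$ and $y=5$. By (9), the filling is equivalent to $\langle4,z,-2\rangle$ with $z\in\{\frac23,\frac43\}$.

On this triple, $F_1$, $F_3$ and $G_2$ have values $(2,3,1)$, $(1,3,4)$ and $(3,0,3)$. So $(5F_1+2F_3+3G_2)/10$ has values $(\frac{21}{10},\frac{21}{10},\frac{22}{10})$, and the filling is hyperbolic.

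### Case C: $\langle\frac32,\frac32,\cdot\rangle$ or $\langle\frac32,4,\cdot\rangle$

Applying (9), (11) and (9) in turn gives

$$\langle4,-1,y\rangle\sim\langle\tfrac32,\tfrac32,3-y\rangle\sim\langle\tfrac32,4,1+\sigma y\rangle\sim\langle\tfrac32,4,2-\sigma y\rangle.$$

So it suffices to treat $\langle4,-1,y\rangle$. Since $2-\sigma y=1+\sigma(1/y)$, we may replace $y$ by $1/y$.

The manifold $\langle4,-1\rangle\cong\langle\frac32,\frac32\rangle$ is hyperbolic by (H). Write $y=p/q$ with $|p|\le q$.

- On $\langle4,-1,y\rangle$, the length $(F_1+F_2+G_3)/3$ has values $(2,2,2q/3)$.
- On $\langle\frac32,\frac32,3-y\rangle$, the length $F_3$ has values $(2,2,|p-q|)$.

So the filling is hyperbolic if $q\ge4$ or $|p-q|\ge3$. The remaining slopes are $y=-1,0,1,\frac12,\frac13,\frac23$. The first five give listed fillings, using $y\mapsto1/y$ for $\frac12$ and $\frac13$. This leaves $\langle-1,4,\frac23\rangle$.

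### Case D: no entry is $\frac32$, $\frac52$ or $4$

The convex combination $\sum t_jF_j$ has value $(1-t_i)a+t_ib$ on cusp $i$.

A non-integer entry has either $a=2$ and $b\ge3$, or $a\ge3$ and $b\ge1$. Its value therefore exceeds $2$ whenever $0<t_i<\frac12$. An integer entry has $a=1$ and $b\ge3$, with $b=3$ only for $-1$ and $5$.

**D1. At most two integers, and not two from $\{-1,5\}$.** If there is no integer, take $t=(\frac13,\frac13,\frac13)$. Otherwise put the integers first, in increasing order of $b$, and take $t=(\frac{11}{20},\frac7{20},\frac2{20})$. All values exceed $2$.

**D2. Exactly two integers, both from $\{-1,5\}$.** We may write the filling as $\langle x,5,y\rangle$ with $x\in\{-1,5\}$. The manifold $\langle x,5\rangle$ is hyperbolic by (H). The lengths $(F_1+F_2)/2$ and $(2F_1+G_1)/3$ have values

$$\big(2,\,2,\,a(y)\big)\quad\text{and}\quad\Big(2,\,2,\,\frac{2a(y)+c(y)}3\Big).\tag{13}$$

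So the filling is hyperbolic unless $a(y)=2$ and $c(y)\le2$, which means $y=\frac12$. Since $\langle5,5,\frac12\rangle$ is listed, this leaves $\langle-1,5,\frac12\rangle$.

**D3. Three integers, none equal to $-1$.** The mean of the $G_j$ has values $2c/3\ge2$, with equality only at the slope $-2$. Some entry $\gamma_j$ differs from $-2$. Adding a little $G_j$ proves hyperbolicity.

**D4. Three integers $\langle-1,x,y\rangle$.** Since $c(-1)=2$, both $G_2$ and $G_3$ descend to the hyperbolic manifold $\langle-1\rangle$. Their convex combinations have values $(uc(x),(1-u)c(y))$. So the filling is hyperbolic if

$$\frac1{c(x)}+\frac1{c(y)}<\frac12.$$

Suppose one entry, say $x$, is $-2$. By (12) we may assume $y\le-2$. The inequality holds for $y\le-6$. For $-5\le y\le-2$, move (12) produces an entry in $\{0,1,2,3\}$, so the filling is listed.

If neither entry is $-2$, then $c(x),c(y)\ge4$, and the inequality holds unless $x,y\in\{-3,5\}$. This leaves $\langle-1,5,-3\rangle$ and $\langle-1,5,5\rangle$.

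### The four remaining fillings

| Filling | Manifold | Length |
|---|---|---|
| $\langle-1,4,\frac23\rangle$ | $M_2(5,\frac53)$ | $(F_1+F_2+G_3)/3$ |
| $\langle-1,5,\frac12\rangle$ | $M_2(6,\frac32)$ | $(F_1+F_2)/2$ |
| $\langle-1,5,-3\rangle$ | $M_2(6,-2)$ | $(2F_1+G_1)/3$ |
| $\langle-1,5,5\rangle$ | $M_2(6,6)$ | $(2F_1+G_1)/3$ |

By Case C and (13), each length has values $(2,2,2)$. Each is a norm on the second cusp. By Lemma 1(c), it remains only to exclude an embedded incompressible torus.

Isotope such a torus to meet the two cores of the filling of $M_2$ minimally. The exterior of either core is $\langle-1,\gamma\rangle$ with $\gamma\in\{4,5,-3,\frac12,\frac23\}$, which is hyperbolic by (H) or D1. So the torus meets both cores. By minimality, its intersection with $M_2$ is incompressible and boundary-incompressible. One boundary slope is at least $5$, and the other has absolute value at least $\frac32$. This contradicts (W).

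Thus **every filling of $M_5$ is hyperbolic or listed.**

## 7. The listed fillings

An orientable finite-volume hyperbolic 3-manifold contains no non-separating sphere or torus, and no embedded Klein bottle. We use this for all the listed fillings except the first.

**Fillings containing $\infty$.** Deleting a component of $L_5$ leaves a connected sum of three Hopf links, whose exterior is a graph manifold. Its fillings are connected sums of graph manifolds, so none is hyperbolic.

**Fillings containing $(-1,-2,-2,-1)$.** These give $M_2(0,y)$, with $y$ possibly empty. The components of $L_2$ have linking number zero. Tubing the twice-punctured disc of the first along the second gives a once-punctured torus in $M_2$ with slope $0$. It caps off to a torus meeting the first core once, and this torus is non-separating.

**The four closed integer fillings.** In the order given in the introduction, these are

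$$N_n=M_n(-2,\dots,-2),\qquad n=2,3,4,5.$$

Orient $L_n$, and give each clasp the sign $\epsilon=\pm1$ of its contribution to the linking number. The product of these signs is $-1$ for $L_5$. A blow-down replaces two consecutive signs by their product, so the product is $-1$ for every $n$.

The spanning discs give $n$ pairs of pants in $M_n$, meeting in $n$ arcs. There are two ways to cut and paste along each arc. The oriented way adds $-\epsilon\mu$ to the longitude at both ends of the arc, and the other way adds $\epsilon\mu$. At every clasp, choose the way that adds $-\mu$.

The result is a connected embedded surface with $\chi=-n$ and one boundary curve of slope $-2$ on each cusp. It is non-orientable, because a loop around the chain crosses an odd number of orientation-reversing seams. It caps off to a Klein bottle in $N_n$.

**The filling $(-2,-\frac12,3,3,-\frac12)$.** Consider the class

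$$z=[E]+[D_1]-2[D_2]-2[D_5]=(2,-2,-1,-1,-2).$$

Its Thurston norm is at most $6$. By (6), its boundary is, up to signs, twice the filling slope on cusp $1$ and once the filling slope on each other cusp.

Take a norm-minimizing representative with no spheres or discs. Join adjacent oppositely oriented boundary curves by annuli, and discard closed components. The resulting surface has $\chi\ge-6$ and six boundary curves, coherently oriented on each cusp. After capping off, some component has $\chi\ge0$. That component meets a core with nonzero algebraic intersection number, so it is a non-separating sphere or torus.

Thus **every listed filling is exceptional.**

### Inequivalence

Equivalence preserves the number of filled cusps, so we need only compare the five closed fillings.

In $(-2,-\frac12,3,3,-\frac12)$ and $(-2,-2,-2,-2,-2)$, every slope has $\delta=6$. Maps (1)–(3) preserve this property, and (4) and (5) never apply to such a tuple. So neither filling is equivalent to one containing $-1$. The first has infinite first homology, as just shown. The second has finite first homology, because $-2$ is not an eigenvalue of the adjacency matrix of a 5-cycle.

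It remains to distinguish $N_2$, $N_3$ and $N_4$, which we do by their linking matrices.

- For $N_2$ the matrix is $-2I$. So $H_1=(\mathbb Z/2)^2$, and some element has self-linking $\frac12$.
- For $N_3$ the matrix has diagonal entries $-2$ and, with suitable orientations, all other entries $-1$. So $H_1=\mathbb Z/4$.
- For $N_4$ the matrix is $-2I+K$, where $K$ is the signed adjacency matrix of a 4-cycle with sign product $-1$. Then $K^2=2I$, so the inverse matrix is $-I-K/2$. Hence $H_1$ is killed by $2$, and every self-linking vanishes in $\mathbb Q/\mathbb Z$.

These three manifolds are pairwise non-homeomorphic. This completes the proof of the theorem. ∎
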